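\documentclass[pre,aps,amsfonts,amssymb,amsmath,eqsecnum]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bPsi}{\bar\Psi}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Lifetime and evaporation of nonlinear Dirac solitary waves in a constant electric field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cubic nonlinear Dirac equation (NLDE) with scalar-scalar interaction in 1+1 dimensions, in the ramp potential $V=-Fx$. Collective coordinate theory predicts that a solitary wave accelerates forever, like a relativistic point particle. We determine how long this can hold for true solutions. For every frequency $0<\omega<m$ and small $F$, we construct solutions that agree with the collective coordinate wave function to $O(F)$ in $L^2$ up to time $\exp\exp(c/F)$. We prove that no solution stays near this wave function beyond time $\exp\exp(C/F)$. Both constants are explicit, and their ratio tends to one as $\omega\to0$. We then find the final state for every $F\neq0$ and all data of finite charge. Each solution scatters to a solution of the linear equation and separates into two pulses that move at the speed of light. Thus every solitary wave evaporates completely. For a wave released from rest both pulses are nonzero, so the terminal velocity of the center of charge is strictly less than the speed of light. No spectral stability assumption is used.
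\end{abstract}

\maketitle

\section{Introduction}

The NLDE with scalar-scalar interaction, or Soler model \cite{soler}, is a classical model of an extended particle. Its cubic version in 1+1 dimensions, the massive Gross-Neveu model \cite{GN}, has explicit solitary waves \cite{lee}. Nogami, Toyama and Zhao \cite{nogami} studied their motion in an external field. Mertens, Quintero, Cooper, Khare and Saxena \cite{MQCKS} developed a variational collective coordinate (CC) theory in which the center of the wave moves as a relativistic point charge. In the ramp potential $V=-Fx$ the predicted world line is a hyperbola, along which the wave keeps its charge and contracts indefinitely.

The simulations of Ref.~\cite{MQCKS} supported this picture at $\omega=0.9m$ and showed instabilities at low frequency. Mellado-Alcedo and Quintero \cite{MAQ}, using Lakoba's scheme \cite{lakoba}, later traced the instabilities to the numerical method and found the accelerated waves numerically stable. These results are variational or numerical. The closest theorem we know is that of Long and Stuart \cite{LS}, who derived the Lorentz force law for stable Klein-Gordon-Maxwell solitons on times of the order of the inverse coupling to the field. For the NLDE without a field there are long-time results for small data in the Thirring model \cite{CL}, and near solitary waves for higher powers under spectral assumptions \cite{CPS}. Speed-of-light pulses were studied in the massless equation with a potential in Ref.~\cite{pulses}.

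Here we replace the variational treatment of the ramp by theorems about the field equation. Let $T(F)$ be the longest time for which some solution stays within a fixed $L^2$ distance of the CC wave function. We prove that
\begin{equation}\label{main}
0<S(\omega)\le\liminf_{F\to0^+}F\log\log T(F)
\le\limsup_{F\to0^+}F\log\log T(F)\le \frac{2mM_0}{Q_\omega},
\end{equation}
where $M_0$ and $Q_\omega$ are the rest mass and charge of the wave and $S(\omega)$ is an explicit tunneling action. The CC description can therefore hold for a doubly exponential time, far beyond the acceleration time $1/F$, but no longer. We also prove that for every $F\ne0$ all solutions of finite charge are asymptotically linear, so that no solitary wave survives along any trajectory.

Several of our tools have earlier sources. Boost invariant modes of a linear charged field are treated in Ref.~\cite{GS}, and the light-cone solution of the linear Dirac equation in an electric field in Ref.~\cite{TTW}. The weight in Sec.~IV is a relative of the Glimm functional of Zhang and Zhao \cite{ZZ}. Section V uses Carleson's theorem \cite{carleson}, a bisection in the manner of Christ and Kiselev \cite{CK}, an analogue of the channels of energy of Duyckaerts, Kenig and Merle \cite{DKM}, and an induction modeled on Bourgain's induction on energy \cite{bourgain}.

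Section II recalls the solitary waves, the CC solution and the conservation of charge. Sections III and IV prove the lower and upper bounds in Eq.~(\ref{main}). Section V determines the final state, and Sec.~VI contains our conclusions. The Appendix treats existence and uniqueness.

\section{Review of the NLDE in a ramp potential}

With $\gamma^0=\sigma_3$, $\gamma^1=i\sigma_2$ and $m,g>0$, the equation is
\begin{equation}\label{nlde}
i\gamma^\mu\partial_\mu\Psi-m\Psi+g^2(\bPsi\Psi)\Psi-\gamma^0V\Psi=0,\qquad V=-Fx .
\end{equation}
This is the case $\kappa=1$, $V_1=F$ of Ref.~\cite{MQCKS}. We use the components $u=(\Psi_1+\Psi_2)/\sqrt2$ and $v=(\Psi_1-\Psi_2)/\sqrt2$, and write $\Psi=(u,v)$. A bar on a component means complex conjugation. Then
\begin{equation}\label{uv}
i(\partial_t+\partial_x)u=Vu+Mv,\qquad i(\partial_t-\partial_x)v=Vv+Mu,\qquad M=m-2g^2\,{\rm Re}(\bar uv).
\end{equation}
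The reflection $x\to-x$, $u\leftrightarrow v$ reverses the sign of $F$, so we state our theorems for $F>0$. An unlabeled norm is an $L^2$ norm.

\subsection{Exact solutions and collective coordinates}

For $F=0$ and $0<\omega<m$, the solitary wave at rest is $(\Psi_1,\Psi_2)=e^{-i\omega t}(A_0,iB_0)$, where \cite{lee,MQCKS}
\begin{equation}
Y_0=(A_0,B_0)=\frac{\sqrt2\,\beta\,\big(\sqrt{m+\omega}\cosh\beta x,\ \sqrt{m-\omega}\sinh\beta x\big)}{g\,(m+\omega\cosh2\beta x)},\qquad\beta=\sqrt{m^2-\omega^2}.
\end{equation}
Its charge and rest mass are
\begin{equation}\label{mass}
Q_\omega=\frac{2\beta}{g^2\omega},\qquad
M_0=\omega Q_\omega+\frac{g^2}2\int(A_0^2-B_0^2)^2dx=\frac{2m}{g^2}\tanh^{-1}\frac\beta m .
\end{equation}
Put $U_0=(A_0+iB_0)/\sqrt2$. The wave with position $q$ and rapidity $\eta$ is
\begin{equation}\label{ansatz}
\Psi_{q,\eta}(x)=e^{i\omega x'\tanh\eta}\big(e^{\eta/2}U_0(x'),\ e^{-\eta/2}\bar U_0(x')\big),\qquad x'=(x-q)\cosh\eta .
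\end{equation}
The CC equations of Ref.~\cite{MQCKS} for the ramp are $\dot q=\tanh\eta$ and $\frac{d}{dt}(M_0\sinh\eta)=FQ_\omega$. For a wave released from rest they give
\begin{equation}\label{cc}
q(t)=\sqrt{R_0^2+t^2},\qquad\sinh\eta(t)=\frac t{R_0},\qquad R_0=\frac{\lambda_0}F,\qquad\lambda_0=\frac{M_0}{Q_\omega}.
\end{equation}
We have placed the origin so that $q(0)=R_0$. This changes $V$ by a constant and $\Psi$ by a time dependent phase. We measure the error of the CC description of a solution $\Psi$ by
\begin{equation}
d(t)=\min_{\phi\in\mathbb R}\big\|\Psi(t)-e^{i\phi}\Psi_{q(t),\eta(t)}\big\| .
\end{equation}

\subsection{Conservation laws}

Let $a=t+x$ and $b=t-x$. On a region of space-time define
\begin{equation}\label{star}
u^*(b)=\sup_a|u|,\qquad v^*(a)=\sup_b|v|,\qquad\|\Psi\|_*=\|u^*\|+\|v^*\| .
\end{equation}
By a solution we mean a pair that satisfies Eq.~(\ref{uv}) in integrated form along almost every characteristic and has $\|\Psi\|_*<\infty$ on each strip $|t|\le T$. All $L^2$ data have a unique global solution, with propagation speed at most one (see the Appendix).

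The charge and current densities are $\rho=|u|^2+|v|^2$ and $j=|u|^2-|v|^2$. Equation (\ref{uv}) gives
\begin{equation}\label{cons}
\partial_a|u|^2=-\partial_b|v|^2=M\,{\rm Im}(\bar uv).
\end{equation}
These functions are integrable on strips, because $|uv|\le u^*(b)v^*(a)$. Hence $Q=\int\rho\,dx$ is conserved. On a rectangle $\Delta=[a_0,a_1]\times[b_0,b_1]$ the incoming and outgoing fluxes are equal:
\begin{equation}\label{flux}
Q(\Delta):=\|u(a_0,\cdot)\|^2+\|v(\cdot,b_0)\|^2=\|u(a_1,\cdot)\|^2+\|v(\cdot,b_1)\|^2 .
\end{equation}
It follows that $Q(\Delta')\le Q(\Delta)$ when $\Delta'\subset\Delta$. Integration over backward light cones shows that $Q(\Delta)\le Q$ and that the flux through any light ray is at most $Q$.

\section{Uniformly accelerated solitary waves}

For $z>0$ define
\begin{equation}
w_\lambda(z)=\frac{\omega-\lambda/2}{z}+\frac{\lambda z}2 .
\end{equation}
For $\lambda>0$ this function is either increasing, or positive and convex, and $w_\lambda(1)=\omega$. So $\{|w_{\lambda_0}|<m\}$ is an interval $(z_-,z_+)$ with $0\le z_-<1<z_+$. The tunneling actions on its two sides are
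\begin{equation}\label{action}
S_\pm=2\lambda_0\Big|\int_1^{z_\pm}\sqrt{m^2-w_{\lambda_0}(z)^2}\,dz\Big|,\qquad S(\omega)=\min(S_+,S_-).
\end{equation}

\begin{theorem}\label{lower}
Let $0<\omega<m$ and $0<S'<S(\omega)$. There is a constant $C$ such that, for every sufficiently small $F>0$, Eq.~(\ref{nlde}) has a solution of finite charge with
\[
d(t)\le CF\qquad\text{for all }|t|\le\exp\exp(S'/F).
\]
\end{theorem}

We prove this by constructing a solution that is stationary in the accelerated frame and cutting off its small tails.

\subsection{Equations in the accelerated frame}

In the wedge $x>|t|$ put $x=r\cosh\tau$ and $t=r\sinh\tau$, so that $\partial_t\pm\partial_x=e^{\mp\tau}(r^{-1}\partial_\tau\pm\partial_r)$. For a parameter $R>0$ let $\lambda=FR$ and $\Omega=R(\omega-\lambda/2)$. Consider
\begin{equation}\label{rindler}
(u,v)=\sqrt{R/r}\;e^{i\Theta}\big(e^{\tau/2}U,\ e^{-\tau/2}\bar U\big),\qquad\Theta=\tfrac12Ftx-\Omega\tau,
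\end{equation}
where $U=(A+iB)/\sqrt2$ and the real pair $Y=(A,B)$ depends only on $y=r-R$. Both equations in (\ref{uv}) reduce to $iU'+wU=M\bar U$, that is,
\begin{equation}\label{AB}
A'=-(M+w)B,\qquad B'=-(M-w)A,\qquad M=m-g^2\chi\,(A^2-B^2),
\end{equation}
with $w=\Omega/r+Fr/2=w_\lambda(z)$, $\chi=1/z$ and $z=r/R$. Equivalently,
\begin{equation}
(D-w)Y=\chi N(Y),\qquad D=i\sigma_2\partial_y+m\sigma_3,\qquad N(Y)=g^2(A^2-B^2)\sigma_3Y .
\end{equation}
The operator $D$ is self-adjoint, $D^2=m^2-\partial_y^2$, and $(D-\omega)Y_0=N(Y_0)$.

Fix a small $\zeta>0$, with $\zeta<z_-$ if $z_->0$, such that $1$ is interior to $J=[z_-+\zeta,z_+-\zeta]$. Choose $\nu>0$ such that $|w_\lambda|\le m-2\nu$ on $J$ for all $\lambda$ near $\lambda_0$. Then $\nu<\beta$. In this section constants may depend on $\omega,m,g,\zeta$, but not on $F$, $\lambda$ or $t$.

\subsection{The core and the force law}

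Let $\tilde w,\tilde\chi$ equal $w,\chi$ for $z\in J$, extended continuously by constants to all $y\in\mathbb R$. Then
\begin{equation}\label{coef}
|\tilde w|\le m-2\nu,\qquad|\tilde w-\omega|+|\tilde\chi-1|\le C|y|/R .
\end{equation}
For large $R$ we first solve
\begin{equation}\label{LSeq}
(D-\tilde w)Y-\tilde\chi N(Y)=cY_0',\qquad Y=Y_0+Z,\qquad\langle Z,Y_0'\rangle=0
\end{equation}
for $Z\in H^1_\nu$ and $c\in\mathbb R$. The subscript $\nu$ denotes the weight $e^{\nu|y|}$.

Let $\mathcal L=D-\omega-N'(Y_0)$. This self-adjoint operator is Fredholm. Its kernel is spanned by $Y_0'$, since the Wronskian of two solutions of $\mathcal LZ=0$ is constant.

Conjugation by $e^{\nu|y|}$ changes $D$ by a matrix of norm $\nu$. A Neumann series therefore bounds $G=(D-\tilde w)^{-1}$ and $G_0=(D-\omega)^{-1}$ from $L^2_\nu$ to $H^1_\nu$, uniformly in $R$. By Eq.~(\ref{coef}), $G-G_0=G_0(\tilde w-\omega)G$ is $O(1/R)$ from $L^2_\nu$ to $H^1$. Consider the map
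\begin{equation}\label{border}
(f,c)\mapsto\big(f-N'(Y_0)Gf-cY_0',\ \langle Gf,Y_0'\rangle\big)
\end{equation}
on $L^2_\nu\times\mathbb R$. Since $N'(Y_0)=O(e^{-2\beta|y|})$, it is within $O(1/R)$ of the same map with $G_0$. The latter is a compact perturbation of the identity. It is injective, because $\mathcal LZ=cY_0'$ with $Z\perp Y_0'$ forces $c=0$ and $Z=0$. Hence (\ref{border}) has a uniformly bounded inverse.

Equation (\ref{LSeq}) reads
\[
(D-\tilde w-N'(Y_0))Z-cY_0'=(\tilde w-\omega)Y_0+(\tilde\chi-1)N(Y)+\big[N(Y)-N(Y_0)-N'(Y_0)Z\big].
\]
For small $Z$, the right side has size $O(R^{-1}+\|Z\|_{H^1_\nu}^2)$ in $L^2_\nu$ and Lipschitz constant $O(R^{-1}+\|Z\|_{H^1_\nu})$. Writing $Z=Gf$, we obtain by contraction a solution with $\|Z\|_{H^1_\nu}\le C/R$ that depends continuously on $(R,\lambda)$.

It remains to make $c$ vanish. Call a pair even or odd according to the sign in $\sigma_3Y(-y)=\pm Y(y)$. Then $Y_0$ is even, $Y_0'$ is odd, and $\mathcal L$ preserves parity. Expanding $\tilde w$ and $\tilde\chi$ to second order in $y/R$ gives, in $L^2$,
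\begin{align*}
\mathcal LZ-cY_0'&=R^{-1}f_1+f_2+O(R^{-3}),\qquad f_1=y\big[(\lambda-\omega)Y_0-N(Y_0)\big],\\
f_2&=\frac{y^2}{R^2}\big[(\omega-\tfrac\lambda2)Y_0+N(Y_0)\big]+\frac yR\big[\lambda-\omega-N'(Y_0)\big]Z+\tfrac12N''(Y_0)(Z,Z).
\end{align*}
Here $f_1$ is odd and $f_2=O(R^{-2})$. Since $\mathcal L$ is invertible on even pairs, the even part of $Z$ is $O(R^{-2})$ in $H^1$. If $Z$ is replaced by its odd part, $f_2$ becomes even. Thus $\langle f_2,Y_0'\rangle=O(R^{-3})$. Integration by parts and Eq.~(\ref{mass}) give
\[
\langle f_1,Y_0'\rangle=-\tfrac12(\lambda-\omega)Q_\omega+\tfrac14g^2\!\int(A_0^2-B_0^2)^2dy=-\tfrac12Q_\omega(\lambda-\lambda_0).
\]
Therefore
\begin{equation}\label{force}
c\,\|Y_0'\|^2=\tfrac12\big(FQ_\omega-M_0/R\big)+O(R^{-3}).
\end{equation}
The condition $c=0$ is thus Newton's law for the proper acceleration $1/R$. For small $F$, the intermediate value theorem gives $c=0$ at some
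\begin{equation}
R=R_0+O(F),\qquad\lambda=\lambda_0+O(F^2).
\end{equation}
We fix this $R$. Then $Y$ solves Eq.~(\ref{AB}) for $z\in J$, and $|Y|\le Ce^{-\nu|y|}$.

\subsection{The tails}

Let $\tilde M=m-g^2\tilde\chi(A^2-B^2)$. There is $y_1$, independent of $F$, such that $\tilde M\ge|\tilde w|+\nu$ for $|y|\ge y_1$. In that region
\begin{equation}\label{ABmon}
(AB)'=-(\tilde M-\tilde w)A^2-(\tilde M+\tilde w)B^2\le-\max\Big(\nu|Y|^2,\ 2\sqrt{\tilde M^2-\tilde w^2}\,|AB|\Big).
\end{equation}
So $AB$ decreases to zero on $[y_1,\infty)$. For $z\in J$ the square root differs from $(m^2-w_{\lambda_0}^2)^{1/2}$ by $O(F^2+e^{-2\nu|y|})$. At the point $y_+$ that corresponds to the right end of $J$, integration gives $AB\le C\exp[-(S_+-2m\lambda_0\zeta)/F]$. Also $(|Y|^2)'=-4\tilde MAB$, so Eq.~(\ref{ABmon}) gives $|Y(y_+)|^2\le C\int_{y_+}^\infty|Y|^2\le C\,AB(y_+)$. The left end is treated in the same way. At both ends of $J$,
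\begin{equation}
|Y|^2\le\alpha^2:=C\exp[-(S(\omega)-2m\lambda_0\zeta)/F].
\end{equation}

We now continue $Y$ beyond $J$ with the true equation (\ref{AB}). Consider first its linear part, $M=m$. In the zones $|z-z_\pm|\le\zeta$, the bound $|(|Y|^2)'|\le2m|Y|^2$ limits the change of $|Y|^2$ to a factor $e^{4m\zeta R}$. Beyond these zones $m/|w|$ is bounded by a constant less than one. Moreover $m/w$ has total variation at most $2$ on each side, because $w$ has at most one critical point. The quantity
\[
H=|Y|^2-\frac mw(A^2-B^2)\qquad\text{satisfies}\qquad H'=-\Big(\frac mw\Big)'(A^2-B^2),
\]
and it is comparable to $|Y|^2$ there. So $|Y|^2$ changes only by a bounded factor. The linear propagator between two points on the same side of $J$ thus has norm at most $\Gamma=Ce^{2m\zeta R}$.

Let $L=\exp(S'/F)$. We choose $\zeta$ so small that $\Gamma^3\alpha^2RL$ is exponentially small in $1/F$. On $I=[Re^{-L},Re^L]$ we have $\int_I\chi\,dr=2RL$. Variation of constants on the part of $I$ outside $RJ$ gives
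\[
\sup|Y|\le\Gamma\alpha+2g^2\Gamma RL\,\sup|Y|^3 .
\]
By continuity, $Y$ exists on all of $I$ and $|Y|\le2\Gamma\alpha$ outside $RJ$. This part of $I$ contributes at most $8\Gamma^2\alpha^2RL$ to $\int\chi|Y|^2dr$. Call $|r-R_0|\le\sqrt{R_0}$ the core. Using also $|Y|\le Ce^{-\nu|y|}$ on $RJ$, we obtain for small $F$
\begin{equation}\label{tail}
\int_{I\setminus{\rm core}}\chi|Y|^2dr\le F^2 .
\end{equation}

\subsection{Comparison with the variational wave function}

Let $\Psi$ be the solution whose data are given by Eq.~(\ref{rindler}) on $I$ and vanish elsewhere. By uniqueness, $\Psi$ equals (\ref{rindler}) in the diamond
\[
x-|t|\ge Re^{-L},\qquad x+|t|\le Re^L .
\]
For $|t|\le e^L$ and small $F$ the core lies in this diamond. Indeed, there $x+|t|\le r+2|t|\le Re^L/4$, and $x-|t|=r^2/(x+|t|)$ with $r\ge R/2$.

At fixed $t$ we have $dx=dr/\cosh\tau$, and so $\rho\,dx=\chi|Y|^2dr$ in the core. The charge in the core is therefore constant. By conservation of charge and Eq.~(\ref{tail}), the charge outside the core is at most $F^2$ for all $|t|\le e^L$.

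Put $\xi=r-R_0$. At $\xi=0$ we have $x=q(t)$ and $\tau=\eta(t)$. At fixed $t$,
\[
\frac{d\tau}{dr}=-\frac{\tanh\tau}r,\qquad\frac{dx'}{dr}=\frac{\cosh\eta}{\cosh\tau},\qquad\frac{d\Theta}{dr}=w\tanh\tau .
\]
Hence, in the core and uniformly in $t$,
\begin{equation}\label{geom}
\tau=\eta+O(F|\xi|),\qquad x'=\xi+O(F\xi^2),\qquad\Theta=\phi(t)+\omega\xi\tanh\eta+O\big(F(1+\xi^2)\big),
\end{equation}
where $\phi(t)$ is the value of $\Theta$ at $\xi=0$. Also $Y(r-R)=Y_0(\xi)+O(F)$ in $L^2(dr)$, and $e^{\pm\eta}dx\le C\,dr$. Since $Y_0$ and $Y_0'$ decay exponentially, comparison of Eqs.~(\ref{ansatz}) and (\ref{rindler}) shows that $\Psi-e^{i\phi}\Psi_{q,\eta}$ has norm $O(F)$ on the core. By Eq.~(\ref{geom}), the complement of the core lies in $|x'|\ge\sqrt{R_0}/2$, where $\Psi_{q,\eta}$ has norm $O(F)$. This proves Theorem~\ref{lower}.

\section{Upper bound on the lifetime}

\begin{theorem}\label{upper}
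Let $0<\omega<m$ and $0<d_0<\sqrt{Q_\omega}$. There is a constant $C$ such that, for every sufficiently small $F>0$, any solution with $d(t)\le d_0$ on $[0,T]$ satisfies
\[
\log(1+T/R_0)\le C\exp(2m\lambda_0/F).
\]
\end{theorem}

\pf Equation (\ref{cons}) gives the balance law for the axial current,
\[
\partial_tj+\partial_x\rho=4M\,{\rm Im}(\bar uv)\le4m|uv|+4g^2|uv|^2 .
\]
Let $\Phi(t,x)=\int_{-\infty}^x\rho$. In the wedge $x>|t|$,
\[
j\,\partial_t\Phi+\rho\,\partial_x\Phi=\rho^2-j^2=4|uv|^2,\qquad
j\,\partial_tr+\rho\,\partial_xr=e^{-\tau}|u|^2+e^\tau|v|^2\ge2|uv| .
\]
The weight $h=\exp[-g^2\Phi-(2m+R_0^{-1})r]$ therefore absorbs both source terms:
\begin{equation}
\partial_t(hj)+\partial_x(h\rho)\le-R_0^{-1}h\,\big(e^{-\tau}|u|^2+e^\tau|v|^2\big).
\end{equation}
The left side is $2\partial_a(h|u|^2)-2\partial_b(h|v|^2)$. Along characteristics $h$ is absolutely continuous with total variation at most $2$, so we may integrate over $0<t<T$, $x>t$. Each of the three boundary terms is at most $Q$. Since $\tau\ge0$,
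\begin{equation}\label{morawetz}
\frac1{R_0}\int_0^T\!\!\int_{x>t}h\,e^{-\tau}\rho\,dx\,dt\le3Q .
\end{equation}

The hypothesis gives $Q\le4Q_\omega$. Choose $\ell$ with $\|Y_0\|_{L^2(-\ell,\ell)}>d_0$. For $0\le t\le T$, the charge of $\Psi(t)$ in $|x'|<\ell$ is then at least a fixed positive constant. For small $F$, Eq.~(\ref{geom}) places this interval in $|r-R_0|\le2\ell$. There $h\ge C^{-1}e^{-2mR_0}$ and $e^\tau\le1+4t/R_0$. Equation (\ref{morawetz}) now gives $\log(1+4T/R_0)\le Ce^{2mR_0}$. \epf

Define $T(F)$ as the supremum of the times $T$ for which some solution has $d(t)\le d_0$ on $[0,T]$. Theorems \ref{lower} and \ref{upper} give Eq.~(\ref{main}) for every $0<d_0<\sqrt{Q_\omega}$.

As $\omega\to0$, $\lambda_0\to0$ and $w_{\lambda_0}\to0$ locally uniformly on $(0,\infty)$. Hence $S_-/(2\lambda_0)\to m$ and $S_+/(2\lambda_0)\to\infty$. The ratio of the two constants in Eq.~(\ref{main}) thus tends to one.

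\section{Evaporation of solitary waves}

We now allow any field strength and any data. Let
\begin{equation}
\theta=\frac{m^2}{2|F|},\qquad\delta=\frac{e^{-\pi\theta}}{10g^2K^2},\qquad\varepsilon=\frac{\delta\,e^{-2\pi\theta}}{50},
\end{equation}
where $K=K(\theta)\ge1$ is the constant of Lemma~\ref{linear} below. Note that $e^{-2\pi\theta}$ is Schwinger's tunneling factor \cite{schwinger}.

\begin{theorem}\label{scatter}
Let $F>0$ and let $\Psi$ be any solution of Eq.~(\ref{nlde}) with finite charge $Q$.

(a) One has
\[
\iint_{\mathbb R^2}(\bPsi\Psi)^2dx\,dt\le\iint_{\mathbb R^2}(\rho^2-j^2)\,dx\,dt\le g^{-4}\,2^{Q/\varepsilon}.
\]

(b) As $t\to+\infty$, $\Psi$ approaches in $L^2$ a solution of the equation with $g=0$. There are $f_\pm\in L^2$, whose charges $Q_\pm=\|f_\pm\|^2$ satisfy $Q_++Q_-=Q$, such that
\begin{equation}\label{pulses}
\Psi(t,x)=e^{iFtx}\big(e^{-i\Lambda(t)}f_+(x-t),\ e^{i\Lambda(t)}f_-(x+t)\big)+o_{L^2}(1),\qquad\Lambda=\tfrac12Ft^2+\theta\log t .
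\end{equation}

(c) For every $0<\omega<m$, $\ \sup_{q,\eta}|\langle\Psi_{q,\eta},\Psi(t)\rangle|\to0$ as $t\to+\infty$.

(d) If $v=\bar u$ at $t=0$, then $Q_\pm\ge\frac1{40}e^{-2\pi\theta}\min(Q,\delta)$.
\end{theorem}

The velocity of the center of charge is $Q^{-1}\int j\,dx$. By (b) it tends to $(Q_+-Q_-)/Q$. Part (d) applies to every solitary wave released from rest and to the solutions built in Sec.~III. For these the limit is strictly less than one in modulus, whereas Eq.~(\ref{cc}) predicts $\dot q\to1$.

To prove the theorem, remove the phase $\exp[iF(a^2-2ab-b^2)/8]$ from $u$ and $v$. This does not affect any norm used below. With $\mu=m/2$ and $E=F/2$, Eq.~(\ref{uv}) becomes
\begin{equation}\label{null}
i\partial_au=(\mu+W)v,\qquad(i\partial_b+Ea)v=(\mu+W)u,
\end{equation}
where $W=-g^2{\rm Re}(\bar uv)$. The next three subsections allow either sign of $F$. They use only that $W$ is real and $|W|\le g^2|uv|$. Space-time norms refer to the measure $da\,db=2\,dx\,dt$.

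\subsection{Linear estimates}

Call a solution with $W=0$ linear. On a rectangle, iteration along characteristics gives a unique linear solution for any $L^2$ incoming data, and likewise for any outgoing data.

We use the multiplier form of Carleson's theorem; see Sec.~1.1 of Ref.~\cite{DF}, and Ref.~\cite{ZK} for the version with general kernels. It states that if $n$ is smooth away from zero and $|n^{(l)}(k)|\le C_l|k|^{-l}$ for all $l\ge0$, then
\begin{equation}\label{carl}
\Big\|\sup_{k_0}\Big|\int n(k-k_0)f(k)e^{ikx}dk\Big|\,\Big\|_{L^2(dx)}\le C_n\|f\| .
\end{equation}
Our solutions are continuous along almost every characteristic, so we need the supremum only over a countable dense set of $k_0$.

\begin{lemma}\label{linear}
There is $K\ge1$, depending only on $\theta$, such that every linear solution $\varphi=(\varphi_u,\varphi_v)$ on every rectangle satisfies
\begin{align}
\|\varphi\|_*&\le K\big(\|\varphi_u(a_0,\cdot)\|^2+\|\varphi_v(\cdot,b_0)\|^2\big)^{1/2},\label{max}\\
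\|\varphi_u(a_0,\cdot)\|&\le e^{\pi\theta}\big(\|\varphi_u(a_1,\cdot)\|+\|\varphi_v(\cdot,b_0)\|\big).\label{side}
\end{align}
\end{lemma}

\pf Take first the incoming data $(f,0)$, with $f$ extended by zero. Write $\hat f(k)=\int e^{ikb}f\,db$. Let $\vartheta=\mu^2/E=\pm\theta$ and $n(k)=k^{-i\vartheta}$ for $0\le\arg k\le\pi$. Both $n$ and $1/n$ are bounded and analytic in the upper half plane, and $|n(k)/n(k')|\le e^{\pi\theta}$. The Laplace transform in $b$ solves Eq.~(\ref{null}) with $W=0$:
\begin{equation}\label{explicit}
\hat\varphi_u(a,k)=n(k+Ea)\,\hat p(k),\qquad\hat\varphi_v(a,k)=\frac{\mu\,\hat\varphi_u(a,k)}{k+Ea},\qquad\hat p(k)=\frac{\hat f(k)}{n(k+Ea_0)} .
\end{equation}
By the Paley-Wiener theorem $p$ is supported in $b\ge b_0$, and $\|p\|\le e^{\pi\theta}\|f\|$. Equation (\ref{carl}) bounds $\varphi_u^*$ directly.

For ${\rm Im}\,k>0$ we have $k^{-1-i\vartheta}=c_\vartheta\int_0^\infty s^{i\vartheta}e^{iks}ds$. Thus
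\[
\varphi_v(a,b)=c_\vartheta\,\mu\,e^{iEab}\int_{b'<b}(b-b')^{i\vartheta}\,p(b')\,e^{-iEab'}db' .
\]
This again has the form (\ref{carl}), with $b'$ in place of $k$, $b$ in place of $k_0$, and $-Ea$ in place of $x$. Hence $\|\varphi_v^*\|\le C_\theta\,\mu|E|^{-1/2}\|p\|=C_\theta\sqrt\theta\,\|p\|$. Data $(0,f)$ are reduced to this case by the reflection $x\to-x$ and a change of gauge. This proves Eq.~(\ref{max}).

For data $(f,0)$, the function $\varphi_u(a_1,\cdot)$ is obtained from $f$ by the multiplier $n(k+Ea_1)/n(k+Ea_0)$. The reciprocal multiplier is analytic in the upper half plane and bounded by $e^{\pi\theta}$. It is therefore causal, and recovers $f$ on $[b_0,b_1]$ from $\varphi_u(a_1,\cdot)$ on $[b_0,b_1]$, with norm at most $e^{\pi\theta}$. By Eq.~(\ref{flux}), the incoming $\varphi_v$ changes $\varphi_u(a_1,\cdot)$ by at most $\|\varphi_v(\cdot,b_0)\|$. This proves Eq.~(\ref{side}). \epf

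The constant in Eq.~(\ref{side}) does not depend on the size of the rectangle. This is the feature of a nonzero field that destroys the solitary waves.

\subsection{Rectangles with small charge}

Denote the flux through the two sides that meet at the rightmost corner $(a_1,b_0)$ by
\[
Q_r(\Delta)=\|u(a_1,\cdot)\|^2+\|v(\cdot,b_0)\|^2 .
\]

\begin{lemma}\label{small}
If $Q(\Delta)\le\delta$, then
\begin{equation}\label{smalleq}
\|uv\|_{L^2(\Delta)}\le5K\,Q(\Delta),\qquad Q(\Delta)\le20\,e^{2\pi\theta}\,Q_r(\Delta).
\end{equation}
\end{lemma}

\pf In this proof write $Q=Q(\Delta)$. For a pair $\psi$, let $[\psi]$ be the supremum of the norms $\|\psi_u(a,\cdot)\|$ and $\|\psi_v(\cdot,b)\|$. Then $[\Psi]\le\sqrt Q$. For any two pairs,
\begin{equation}\label{holder}
\|\varphi_u\psi_v\|+\|\psi_u\varphi_v\|\le\|\varphi\|_*\,[\psi].
\end{equation}
For an interval $I\subset[a_0,a_1]$ put $\Delta_I=I\times[b_0,b_1]$ and $W_I=\|W\|_{L^2(\Delta_I)}$. On $\Delta_I$ write $\Psi=\varphi^I+\psi^I$, where $\varphi^I$ is linear and has the same incoming data as $\Psi$.

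\emph{Flux of the remainder.} For any linear solution $\varphi$,
\begin{equation}\label{dual}
\partial_a(\bar\varphi_u\psi^I_u)+\partial_b(\bar\varphi_v\psi^I_v)=-iW(\bar\varphi_uv+\bar\varphi_vu).
\end{equation}
Integrate over a subrectangle that shares the past corner of $\Delta_I$, and let $\varphi$ have arbitrary outgoing data of norm one there. Equations (\ref{flux}), (\ref{max}) and (\ref{holder}) give
\begin{equation}\label{rem}
[\psi^I]\le KW_I\sqrt Q .
\end{equation}

\emph{Product of remainders.} Let $X(I)=\|\psi^I_u\psi^I_v\|_{L^2(\Delta_I)}$. Split $I$ into consecutive intervals $I_1,I_2$ with $W_{I_1}^2=W_{I_2}^2=W_I^2/2$. On $\Delta_{I_1}$ we have $\psi^I=\psi^{I_1}$. On $\Delta_{I_2}$ the difference $\varphi=\psi^I-\psi^{I_2}$ is linear, and its incoming data have norm at most $[\psi^I]$. There
\[
\psi^I_u\psi^I_v=\psi^{I_2}_u\psi^{I_2}_v+\varphi_u\psi^I_v+\psi^{I_2}_u\varphi_v .
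\]
Equations (\ref{max}), (\ref{holder}) and (\ref{rem}) give
\[
X(I)\le\big(X(I_1)^2+X(I_2)^2\big)^{1/2}+K^3QW_I^2 .
\]
Start from $I_0=[a_0,a_1]$ and bisect repeatedly. Let $X_l^2$ be the sum of $X(I)^2$ over the $2^l$ intervals of generation $l$. Then
\[
X_l\le X_{l+1}+2^{-l/2}K^3QW_{I_0}^2 .
\]
Integration of the equation for $\psi^I$ along characteristics gives $\|\psi^I\|_*\le2\mu|\Delta|^{1/2}[\psi^I]+2W_I\sqrt Q$, where $|\Delta|$ is the area. Hence $X(I)\le C_\Delta W_I^2$ and $X_l\to0$. Summing over $l$, we find $X(I_0)\le4K^3QW_{I_0}^2$.

\emph{Conclusion.} Drop the superscript $I_0$. From $uv=\varphi_uv+\psi_u\varphi_v+\psi_u\psi_v$ we obtain
\[
\|uv\|\le KQ\max(1,KW_{I_0})+4K^3QW_{I_0}^2 .
\]
If $KW_{I_0}\le1$, this gives $\|uv\|\le5KQ$, and then
\[
KW_{I_0}\le5g^2K^2\delta=\tfrac12e^{-\pi\theta}.
\]
By continuity, as the right end of the interval grows from $a_0$ to $a_1$, both bounds hold on $\Delta$. Equations (\ref{side}) and (\ref{rem}) now give
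\[
\sqrt Q\le\|u(a_0,\cdot)\|+\|v(\cdot,b_0)\|\le e^{\pi\theta}\big(\|u(a_1,\cdot)\|+2\|v(\cdot,b_0)\|\big)+\tfrac12\sqrt Q .
\]
The second inequality in Eq.~(\ref{smalleq}) follows by Cauchy-Schwarz. \epf

\subsection{Induction on the charge}

Let $\Sigma_l$ be the supremum of $\iint_\Delta|uv|^2da\,db$ over all rectangles with $Q(\Delta)\le l\varepsilon$. Then $\Sigma_0=0$. We claim that
\begin{equation}\label{induct}
\Sigma_l\le25K^2\delta^2+2\Sigma_{l-1}.
\end{equation}
Let $Q(\Delta)\le l\varepsilon$. Choose $b_*$ and $a_*$ such that
\[
\int_{b_0}^{b_*}|u(a_1,b)|^2db=\varepsilon,\qquad\int_{a_*}^{a_1}|v(a,b_0)|^2da=\varepsilon .
\]
If the whole side carries less than $\varepsilon$, take $b_*=b_1$ or $a_*=a_0$, respectively. Up to a null set, $\Delta$ is covered by
\[
\Delta_*=[a_*,a_1]\times[b_0,b_*],\qquad\Delta'=[a_0,a_1]\times[b_*,b_1],\qquad\Delta''=[a_0,a_*]\times[b_0,b_1].
\]
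Unless $\Delta'$ has zero area, its outgoing flux is $Q(\Delta)-\varepsilon$. Unless $\Delta''$ has zero area, its incoming flux is $Q(\Delta)-\varepsilon$. Each therefore contributes at most $\Sigma_{l-1}$.

Now dilate a rectangle continuously from the point $(a_1,b_0)$ until it fills $\Delta_*$. Its flux $Q_r$ never exceeds $2\varepsilon$. While its charge is at most $\delta$, Lemma~\ref{small} bounds that charge by $40e^{2\pi\theta}\varepsilon=4\delta/5$. The charge starts at zero and varies continuously, so $Q(\Delta_*)<\delta$. By Lemma~\ref{small}, $\Delta_*$ contributes at most $25K^2\delta^2$. This proves Eq.~(\ref{induct}).

It follows that $\Sigma_l\le25K^2\delta^2\,2^l\le2^l/(4g^4)$. Take $l=\lceil Q/\varepsilon\rceil$ and exhaust the plane by rectangles. Since $(\bPsi\Psi)^2\le4|uv|^2=\rho^2-j^2$, this proves part (a).

\subsection{The final state}

We return to the gauge of Eq.~(\ref{uv}) and to $F>0$. Let $\mathcal U(t)$ be the unitary propagator for $g=0$, and let $\varphi$ be a linear solution of unit charge. By Eq.~(\ref{max}), $\|\varphi\|_*\le K$ on the whole plane. The identity (\ref{dual}) also holds with $\Psi$ in place of $\psi^I$. Integrating it over $t_1<t<t_2$ and taking the supremum over $\varphi$ gives
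\[
\|\mathcal U(-t_2)\Psi(t_2)-\mathcal U(-t_1)\Psi(t_1)\|\le K\sqrt Q\;\|W\|_{L^2(t_1<t<t_2)} .
\]
By (a), $W\in L^2(\mathbb R^2)$. Hence $\mathcal U(-t)\Psi(t)$ converges, and it suffices to prove Eq.~(\ref{pulses}) for linear solutions.

Write such a solution as $e^{iFtx}\int e^{ikx}c(t,k)\,dk$. Then
\[
i\partial_tc=\big[(k+Ft)\sigma_3+m\sigma_1\big]c .
\]
For fixed $k$ and large $t$, this matrix is diagonalized by a rotation that tends to the identity and has derivative $O(t^{-2})$. Its eigenvalues are $\pm[k+Ft+\theta/t+O(t^{-2})]$. Hence $e^{i(kt+\Lambda(t))\sigma_3}c(t,k)$ converges for each $k$. Since $|c(t,k)|$ is constant in $t$, it also converges in $L^2(dk)$. This proves (b).

For (c) we may, by density, take $f_\pm$ in Eq.~(\ref{pulses}) smooth with compact support. For $|\eta|>\eta_0$, the overlap with the two pulses is at most $C\|\Psi_{q,\eta}\|_{L^1}\le C(\cosh\eta_0)^{-1/2}$. For $|\eta|\le\eta_0$, integration by parts against $e^{iFtx}$ makes it $O(1/t)$, uniformly in $q$. Let $t\to\infty$ and then $\eta_0\to\infty$.

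For (d), note that Eq.~(\ref{uv}) is invariant under $(u,v)(t,x)\to(\bar v,\bar u)(-t,x)$. By uniqueness, $v(t,x)=\bar u(-t,x)$. Choose $x_0$ with $Q_0:=\int_{x_0}^\infty\rho(0,x)\,dx\le\delta$, and let $\Delta=[x_0,X]\times[-X,-x_0]$. Then $Q(\Delta)=\int_{x_0}^X\rho(0,x)\,dx$, and the two terms of $Q_r(\Delta)$ are equal. By Lemma~\ref{small}, the flux through the side $a=X$ is at least $e^{-2\pi\theta}Q(\Delta)/40$.

Fix $t>0$. The part of this flux that passes before time $t$ tends to zero as $X\to\infty$, because $u^*\in L^2$ on the strip. The rest is at most the charge to the right of $x_0+t$ at time $t$. Thus
\[
\int_{x_0+t}^\infty\rho(t,x)\,dx\ge\tfrac1{40}e^{-2\pi\theta}Q_0 .
\]
Letting $t\to\infty$ and then $Q_0\to\min(Q,\delta)$ gives the bound for $Q_+$. Reflection gives the bound for $Q_-$. This completes the proof of Theorem~\ref{scatter}.

\subsection{Other self-interactions}

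The proofs of (a) and (b), and those in the Appendix, are unchanged if $W$ is complex and is replaced by $\bar W$ in the second equation of (\ref{null}). So (a) and (b) also hold for the massive Thirring model, where $W\propto u\bar v$, and for the Alexeeva-Barashenkov-Saxena model considered in Ref.~\cite{MAQ}, where $W\propto\bar uv$. One takes $g^2$ to be any constant with $|W|\le g^2|uv|$.

For the interaction $(\bPsi\Psi)^{\kappa+1}$ with $\kappa>1$, such a constant exists whenever $\bPsi\Psi$ is bounded. Every global solution of finite charge with bounded $\bPsi\Psi$ therefore satisfies (b).

\section{Conclusions}

For the ramp potential, the point particle law of Ref.~\cite{MQCKS} describes true solutions at every frequency $0<\omega<m$. The error is $O(F)$ for the whole wave function, even when the Lorentz factor is doubly exponentially large. The longest time for which this is possible obeys $\log\log T\asymp1/F$. Along the hyperbola this corresponds to a proper time that is exponential in $1/F$, as one expects for tunneling. The ramp simulations of Ref.~\cite{MQCKS} at $F=0.01$ reach times of order $1/F$, so their agreement with the CC theory is consistent with our results.

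In the end every solution becomes linear, whatever its charge and however weak the field. The slope $dP/d\dot q=M_0\cosh^3\eta$, which Ref.~\cite{MQCKS} proposed as a test for instability, stays positive along the CC trajectory and does not detect this decay.

Three questions remain open here. The data in Theorem~\ref{lower} are a particular $O(F)$ correction of the unforced wave, and we do not claim the same lifetime for the uncorrected wave, although Theorems \ref{upper} and \ref{scatter} apply to it. We have not identified the exact constant in Eq.~(\ref{main}) at fixed $\omega$. Finally, Theorems \ref{lower} and \ref{scatter} use the uniformity of the field and do not cover the harmonic and periodic potentials.

\section*{Appendix: Existence and uniqueness}

Global existence in the charge class is known for these models without an external potential \cite{candy,ZZ,selberg}. We include the short argument, whose pointwise bound goes back to Delgado \cite{delgado}, to show that an unbounded real potential does no harm.

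Consider a backward light cone over an interval $I$ of length $2T$. When Eq.~(\ref{uv}) is integrated along characteristics, $V$ contributes only factors of modulus one. The resulting integral map $\mathcal T$ obeys
\[
\|\mathcal T\Psi\|_*\le\sqrt2\,\|\Psi(0)\|_{L^2(I)}+mT\|\Psi\|_*+g^2\|\Psi\|_*^3,
\]
and the corresponding Lipschitz bound. It is a contraction when $mT$ and $g^2\int_I\rho\,dx$ are below an absolute constant. Any solution has small $\|\cdot\|_*$ on small cones, so this also gives uniqueness and finite propagation speed. Patching cones gives a solution on a strip.

By Eq.~(\ref{cons}), $\partial_a|u|\le\frac m2|v|+g^2|v|^2|u|$, while $\int|v|^2da\le Q$ along each characteristic. Gronwall's inequality gives
\[
|u(t,x)|\le e^{g^2Q}\Big(|u(0,x-t)|+\tfrac m2\sqrt{2|t|Q}\Big),
\]
and similarly for $v$. The charge in short intervals is thus uniformly small on bounded time intervals. The local time step is bounded below, and the solution is global.

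\end{document}
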